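\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Exact Results for Breakdown of Kohn Theorem Near Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the dipole frequency $\omega_D$ of a magnetically trapped Bose-Einstein condensate near a Feshbach resonance without any ansatz for the condensate shape. From the Gross-Pitaevskii equation we prove that $\omega_D$ lies strictly below the trap frequency $\omega_z$ for every atom number and anisotropy. In a spherical trap $\omega_D^2/\omega_z^2$ stays above $3/8$, up to a small explicit correction, however closely the resonance is approached. This excludes the value $1/5$ of the Gaussian variational theory. In the Thomas-Fermi approximation we bound $\omega_D$ from both sides for all detunings and solve the spherical problem on top of the resonance exactly, finding $\omega_D^2/\omega_z^2=(\sqrt{17}-3)/2$. In a flat trap this ratio vanishes with the power $-2/3$ of the anisotropy.
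\end{abstract}

\maketitle

\section{Introduction}

Collective modes are among the most precise probes of a trapped Bose-Einstein condensate (BEC). Their frequencies are usually calculated either from a variational ansatz for the Gross-Pitaevskii (GP) equation \cite{Perez} or from hydrodynamics in the Thomas-Fermi (TF) approximation \cite{Stringari,Combescot}. The dipole mode plays a special role. According to the Kohn theorem \cite{Kohn,Dobson,Fetter}, the center of mass oscillates with the bare frequency of a harmonic trap as long as the interaction is translationally invariant.

Several ways of evading this theorem are known. The influence of trap anharmonicities was studied in Ref.~\cite{Ott} and that of gain and loss in Ref.~\cite{Meng}. For a Fermi superfluid it was shown in Ref.~\cite{Ohashi} that the dipole frequency depends on the interaction once the Feshbach molecules feel a different trap than the atoms. A spatially varying scattering length makes bright solitons oscillate \cite{Niarchou} and can produce hollow density profiles \cite{Balaz}. Ramos {\it et al.}~\cite{Ramos} pointed out that such a variation arises in a magnetic trap whose bias field is close to a Feshbach resonance, and treated it with Gaussian and TF trial functions. Al-Jibbouri and Pelster \cite{AP} then evaluated the Gaussian variational equations without further approximation. They found that the dipole frequency drops to a finite value on top of the resonance. In their TF limit this value amounts to $\omega_z/\sqrt5$ for any trap anisotropy.

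Both Refs.~\cite{Ramos,AP} prescribe the shape of the cloud, and we are not aware of a treatment which avoids this assumption. Here we give one and find that the outcome changes considerably. In Section~\ref{sec:model} we specify the model and explain why a Gaussian fails near the resonance. Section~\ref{sec:method} expresses the lowest odd Bogoliubov frequency as an average with a positive weight. From this we derive in Section~\ref{sec:right} bounds which hold for any atom number, and afterwards we analyze the TF limit for all detunings and anisotropies. Section~\ref{sec:results} compares our findings with Ref.~\cite{AP} and states their range of validity, and Section~\ref{sec:concl} concludes.

\section{Near Feshbach Resonance}\label{sec:model}

We use the model of Refs.~\cite{Ramos,AP}. The condensate wave function, normalized to the atom number $N$, obeys
\begin{equation}
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2M}\nabla^2+U+g(U)|\Psi|^2\Big]\Psi
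\label{eq:GP}
\end{equation}
with $U=M\omega_\rho^2(\rho^2+\lambda^2z^2)/2$, so that $\omega_z=\lambda\omega_\rho$. Energies are counted from the trap bottom. The trap is generated by the field $B=B_0+U/\mu_{\rm B}$, which also fixes the scattering length $a_s=a_{\rm BG}[1-\Delta/(B-B_{\rm res})]$. As for $^{85}$Rb we take $a_{\rm BG}<0$ and $\Delta>0$, and we denote the detuning by $\mathcal H=B_0-B_{\rm res}$. With $g_0=4\pi\hbar^2|a_{\rm BG}|/M$ the interaction strength is
\begin{equation}
g(U)=g_0\max\Big\{\frac{\mu_{\rm B}\Delta}{\mu_{\rm B}\mathcal H+U}-1,\;0\Big\}.
\label{eq:g}
\end{equation}
Here we have removed the attractive tail at $U>\mu_{\rm B}(\Delta-\mathcal H)$, with which the GP energy would be unbounded from below. Except very close to $\mathcal H=\Delta$, this region lies far outside the cloud.

For $0<\mathcal H<\Delta$ the function $g$ is bounded, Lipschitz continuous, nonnegative, nonincreasing, and convex. The usual convexity argument \cite{LSY} then yields a unique ground state $\psi>0$. It has the symmetries of the trap and decays exponentially together with its derivatives. We denote its density by $n=\psi^2$ and its chemical potential by $\mu$, and we introduce
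\begin{equation}
h=\frac{\mu_{\rm B}\mathcal H}{\mu},\quad
\beta=\frac{\mu}{\mu_{\rm B}(\Delta-\mathcal H)},\quad
\chi=\frac1h+\beta .
\label{eq:par}
\end{equation}
The parameter $\beta$ measures the influence of the background scattering and is of the order $10^{-3}$ near the $^{85}$Rb resonance. Note that $\chi=\mu|g'(0)|/g(0)$, where $g'=dg/dU$.

For orientation consider the TF density $n=(\mu-U)/g(U)$. For $\chi>1$ it has a minimum at the trap center, and for $\mathcal H=0$ it vanishes there, so the cloud becomes a shell. A Gaussian, in contrast, is largest precisely where $g$ diverges. In units of the radial oscillator length $l$ and frequency $\omega_\rho$, Ref.~\cite{AP} obtains for $\mathcal H=0$ the width $u$ and the dipole frequency from
\begin{equation}
u^5=\mathcal P\lambda\Big(1-\frac{40\varepsilon}{3u^2}\Big),\quad
\omega_D^2=\lambda^2+\frac{32\varepsilon\lambda^3\mathcal P}{3u^7},
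\end{equation}
where $\mathcal P=\sqrt{2/\pi}\,Na_{\rm BG}/l$ and $\varepsilon=\mu_{\rm B}\Delta/\hbar\omega_\rho$. In terms of $\Omega_D=\omega_D/\omega_z$ this means
\begin{equation}
\Omega_{D,\rm Gauss}^2=1-\frac{4/5}{1-3u^2/(40\varepsilon)}\approx\frac15 ,
\label{eq:gauss}
\end{equation}
as $u^2\ll\varepsilon$. Since the underlying equilibrium state has the wrong shape, Eq.~(\ref{eq:gauss}) need be neither an upper nor a lower bound.

\section{Bogoliubov Approach}\label{sec:method}

In this section and in Sections~\ref{sec:dipole} and \ref{sec:sphere} we assume $0<\mathcal H<\Delta$ and set $\hbar=M=\omega_z=1$. Inserting $\Psi=e^{-i\mu t}(\psi+p\cos\omega t-iq\sin\omega t)$ into Eq.~(\ref{eq:GP}) and linearizing gives
\begin{equation}
L_+p=\omega q,\qquad L_-q=\omega p
\label{eq:BdG}
\end{equation}
with
\begin{equation}
L_-=-\tfrac12\nabla^2+U+gn-\mu,\quad L_+=L_-+2gn .
\end{equation}
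By the dipole mode we mean the lowest mode which is odd in $z$. We identify odd functions with functions on the half space $z>0$ which vanish at $z=0$. From now on all operators act on this space, and all inequalities between functions refer to $z>0$. As $L_-\psi=0$ and $\psi$ is the nondegenerate, even ground state of $L_-$, we have $L_+\geq L_->0$.

It is useful to consider Eq.~(\ref{eq:BdG}) for any two strictly positive operators $L_1$, $L_2$ of the form $-\nabla^2/2+U$ plus a bounded potential. Their inverses are compact and have strictly positive kernels \cite{ReedSimon}. The inverse frequencies are the singular values of $L_1^{-1/2}L_2^{-1/2}$. Thus the lowest frequency satisfies the minimum principle
\begin{equation}
\omega_0^2=\min_{p,q}\frac{\langle p,L_1p\rangle\langle q,L_2q\rangle}{\langle p,q\rangle^2},
\label{eq:min}
\end{equation}
which is familiar from the random-phase approximation \cite{Thouless}.

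Now we apply the standard Perron-Frobenius argument. Replacing $p,q$ by $|p|,|q|$ keeps the numerator of Eq.~(\ref{eq:min}) and does not lower the denominator. Hence, if $(p,q)$ is a lowest mode, so is $(|p|,|q|)$. The relations $|p|=\omega_0L_1^{-1}|q|$ and $|q|=\omega_0L_2^{-1}|p|$ then show that neither function has a zero. Therefore the lowest mode is nondegenerate, and we can choose $p,q>0$.

Suppose that we know a function $m({\bf r})$ with
\begin{equation}
L_1L_2\,(z\psi)=m\,z\psi .
\label{eq:mdef}
\end{equation}
The scalar product with $p$ turns the left-hand side into $\omega_0\langle q,L_2z\psi\rangle=\omega_0^2\langle p,z\psi\rangle$, and we arrive at
\begin{equation}
\omega_0^2=\frac{\int m\,z\psi p\,d{\bf r}}{\int z\psi p\,d{\bf r}} .
\label{eq:avg}
\end{equation}
Thus $\omega_0^2$ is an average of $m$ with a strictly positive weight.

In order to calculate $m$ we need two identities. From $L_-\psi=0$ we get, for a smooth function $f$,
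\begin{equation}
L_-(f\psi)=-\nabla f\cdot\nabla\psi-\tfrac12\psi\nabla^2f .
\label{eq:I1}
\end{equation}
Differentiating $L_-\psi=0$ with respect to $z$ and using $\partial_zU=z$ gives
\begin{equation}
L_+(-\partial_z\psi)=(1+g'n)\,z\psi .
\label{eq:I2}
\end{equation}
For constant $g$ these are the well-known relations behind the Kohn theorem.

\section{Right-Hand Side of Feshbach Resonance}\label{sec:right}

\subsection{Dipole Mode Frequency}\label{sec:dipole}

Equation (\ref{eq:I1}) gives $L_-(z\psi)=-\partial_z\psi$. Together with Eq.~(\ref{eq:I2}) this shows that Eq.~(\ref{eq:mdef}) holds for the pair $L_+$, $L_-$ with $m=1+g'n$. In terms of the density oscillation $\delta n=2\psi p$ of the dipole mode, Eq.~(\ref{eq:avg}) becomes
\begin{equation}
\Omega_D^2=1+\frac{\int g'n\;z\,\delta n\,d{\bf r}}{\int z\,\delta n\,d{\bf r}},\qquad z\,\delta n>0 .
\label{eq:exact}
\end{equation}
As $g'\leq0$ everywhere and $g'<0$ near the trap center, we conclude that $\Omega_D<1$.

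Furthermore, Eq.~(\ref{eq:exact}) implies $\Omega_D^2\geq1-\sup|g'|n$. Let us assume $\chi<1$. At the maximum of $\psi$ we have $\nabla^2\psi\leq0$, so the stationary GP equation yields $gn\leq\mu-U$ there. Convexity gives $g(U)\geq g(0)(1-\chi U/\mu)$, hence $n\leq\mu/g(0)$ at this point and thus everywhere. With $|g'|\leq|g'(0)|$ we obtain
\begin{equation}
1-\chi\;\leq\;\Omega_D^2\;<\;1 .
\label{eq:allN}
\end{equation}
For $\chi\geq1$ the lower bound is trivial. Therefore Eq.~(\ref{eq:allN}) holds, and the Kohn theorem is violated, for all $N>0$, $\lambda>0$, and $0<\mathcal H<\Delta$.

The same derivation applies if $gn$ is replaced by a smooth local function $F(n,U)$ with $\partial_nF\geq0$. Then $\partial_UF$ takes the place of $g'n$ in Eq.~(\ref{eq:exact}). In particular, $\Omega_D<1$ persists when the Lee-Huang-Yang term is included in local density approximation.

\subsection{Spherical Trap}\label{sec:sphere}

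The lower bound in Eq.~(\ref{eq:allN}) is void close to the resonance. For $\lambda=1$ we now derive one which survives the limit $\mathcal H\to0$. The idea is to add a term to $L_-$ which cancels the resonant part of $g'n$, and to control this term by the centrifugal barrier. We define
\begin{align}
W&=r^2+d^2, & d^2&=2\mu_{\rm B}\mathcal H,\nonumber\\
P&=-\frac{\psi'(r)}{r\psi}, & \bar\beta&=\frac{\mu+3/2}{\mu_{\rm B}(\Delta-\mathcal H)},
\end{align}
and assume $\bar\beta\leq2/5$.

As $\psi$ is radial and odd functions only contain angular momenta $\ell\geq1$, we have
\begin{equation}
\langle f\psi,L_-f\psi\rangle=\frac12\int\psi^2|\nabla f|^2d{\bf r}\geq\int\frac{\psi^2f^2}{r^2}\,d{\bf r}.
\end{equation}
This means
\begin{equation}
L_+\geq L_-\geq\frac1{r^2}>\frac1W .
\label{eq:hardy}
\end{equation}
Consequently $\tilde L=L_-+1/W$ satisfies $\tilde L\leq2L_-$. According to Eq.~(\ref{eq:min}), the lowest frequency $\tilde\omega$ of the pair $L_+$, $\tilde L$ therefore obeys
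\begin{equation}
\Omega_D^2\geq\tilde\omega^2/2 .
\label{eq:half}
\end{equation}

Next we calculate $m$ for this pair. We have
\begin{equation}
\Phi\equiv\tilde L(z\psi)=-\partial_z\psi+\frac{z\psi}{W}=\Big(P+\frac1W\Big)z\psi .
\end{equation}
With the abbreviation $\kappa=(d^2-r^2)/W^2$ one finds
\begin{equation}
{\bf r}\cdot\nabla\frac zW=\kappa z,\qquad
\nabla^2\frac zW=-\frac{2z(r^2+5d^2)}{W^3}.
\end{equation}
Thus Eqs.~(\ref{eq:I1}) and (\ref{eq:I2}) yield $L_+\Phi=m\,z\psi$ with
\begin{equation}
m=1-X+\kappa P+\frac{r^2+5d^2}{W^3},
\label{eq:m}
\end{equation}
where $X=-(g'+2g/W)n$. The resonant terms cancel in $X$. Indeed, Eq.~(\ref{eq:g}) gives $X=2g_0n/W$ where $g>0$, and $X=0$ elsewhere. It remains to estimate $X$ and $P$, which we do in three steps.

First we consider a point where $\psi/S$ is maximal, with $S=\sqrt{W+1}$. There we have $\nabla^2\psi/\psi\leq\nabla^2S/S\leq3$, and hence $gn\leq\mu+3/2-U$. Writing $E=\mu_{\rm B}(\Delta-\mathcal H)$, we conclude that $U\leq\bar\beta E<E$, so that $g=2g_0(E-U)/W$ and
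\begin{equation}
\frac{2g_0n}{W}\leq\frac{\bar\beta E-U}{E-U}\leq\bar\beta .
\end{equation}
Therefore $2g_0n/S^2\leq\bar\beta$ holds at its maximum and thus everywhere, which gives
\begin{equation}
X\leq\bar\beta\,(1+1/W).
\label{eq:X}
\end{equation}

Second, Eqs.~(\ref{eq:I1}) and (\ref{eq:I2}) imply
\begin{equation}
(L_++1)(z\psi+\partial_z\psi)=(2g-g')\,n\,z\psi\geq0 .
\end{equation}
As $(L_++1)^{-1}$ has a positive kernel, it follows that $P\leq1$.

Third, from Eq.~(\ref{eq:m}) we get
\begin{equation}
(L_+-\kappa)\Phi=\Big[1-X+\frac{2r^2+4d^2}{W^3}\Big]z\psi .
\label{eq:third}
\end{equation}
Due to Eq.~(\ref{eq:X}) the bracket is at least $1-\bar\beta-\bar\beta/W+2/W^2\geq1-\bar\beta-\bar\beta^2/8>0$. Moreover, $L_+-\kappa$ is strictly positive because of $\kappa\leq1/W$ and Eq.~(\ref{eq:hardy}). Hence we have $\Phi\geq0$, i.e.~$P\geq-1/W$.

Now we combine these estimates. For $\kappa\geq0$ the third step shows that $m$ is not smaller than the bracket in Eq.~(\ref{eq:third}). For $\kappa<0$ the second step gives $\kappa P\geq\kappa\geq-1/W$. In both cases
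\begin{equation}
m\geq1-\bar\beta-\frac{1+\bar\beta}{W}+\frac1{W^2}\geq1-\bar\beta-\frac{(1+\bar\beta)^2}{4}.
\end{equation}
By Eq.~(\ref{eq:avg}) this is a lower bound for $\tilde\omega^2$, and Eq.~(\ref{eq:half}) finally yields
\begin{equation}
\frac{3-6\bar\beta-\bar\beta^2}{8}\;\leq\;\Omega_D^2\;<\;1 .
\label{eq:38}
\end{equation}
Apart from the condition on $\bar\beta$, this holds for any atom number and any detuning $\mathcal H>0$, however small, with the kinetic energy fully included. It contradicts Eq.~(\ref{eq:gauss}) as soon as $\bar\beta\leq1/5$.

\subsection{Thomas-Fermi Approximation}\label{sec:TF}

For large atom numbers we follow Ref.~\cite{Stringari} and neglect the quantum pressure. The remaining subsections contain exact statements about the resulting hydrodynamic equation
\begin{equation}
M\,\partial_t^2\delta n=\nabla\cdot[\,n\nabla(g\,\delta n)],\qquad n=\frac{\mu-U}{g},
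\label{eq:hydro}
\end{equation}
where we assume $\beta<1$ and also allow for $\mathcal H=0$. We measure $\rho$ and $z$ in units of the respective TF radii, so the cloud becomes the unit ball with $U=\mu r^2$. Then $1/g$ is proportional to
\begin{equation}
w=\frac{h+r^2}{1-\beta r^2}.
\label{eq:w}
\end{equation}
With $f=g\,\delta n$ and $\tau=\lambda^{-2}$, the frequencies $\Omega=\omega/\omega_z$ follow from $\mathcal Df=\Omega^2f$, where
\begin{align}
\mathcal Df=-\frac1{2w}\Big\{&\partial_z\big[(1-r^2)w\,\partial_zf\big]\nonumber\\
&+\tau\nabla_{\!\perp}\!\cdot\big[(1-r^2)w\nabla_{\!\perp}f\big]\Big\}.
\end{align}
Correspondingly, $\Omega_D^2$ is the minimum over odd $f$ of the ratio $K[f]/Q[f]$ of the quadratic forms
\begin{align}
K[f]&=\int(1-r^2)\,w\,\big[(\partial_zf)^2+\tau|\nabla_{\!\perp}f|^2\big]d{\bf r},\nonumber\\
Q[f]&=2\int wf^2\,d{\bf r}.
\label{eq:forms}
\end{align}
Up to constant factors these forms are bounded from both sides by those of a spherical problem with discrete spectrum. This is the problem of Ref.~\cite{Stringari} for $h>0$ and that of Section~\ref{sec:top} for $h=0$. Hence the minimum is attained.

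The denominator of Eq.~(\ref{eq:w}) lies between $1-\beta$ and $1$. By the min-max principle it changes each $\Omega^2$ at most by a factor $(1-\beta)^{\pm1}$. With this error under control we set $\beta=0$ until Section~\ref{sec:far}. Then $K=hK_0+K_1$ and $Q=hQ_0+Q_1$, where the indices $0$ and $1$ refer to the weights $w=1$ and $w=r^2$.

An upper bound follows from the trial function $f=z$. Omitting a common factor $4\pi$, we have $K_0=Q_0=2/15$, $K_1=2/35$, and $Q_1=2/21$.

For a lower bound we use Barta's method \cite{Barta}. If $\varphi>0$ and $\mathcal D\varphi\geq\sigma\varphi$ in the half ball, then $K\geq\sigma Q$ on odd functions. Indeed, a partial integration shows that $K[f]-2\int wf^2(\mathcal D\varphi/\varphi)\,d{\bf r}$ equals the nonnegative form $K[f/\varphi]$ with $w$ replaced by $w\varphi^2$. For $w=1$ we have $\mathcal Dz=z$, so $K_0\geq Q_0$. For $w=r^2$ we choose $\varphi=zr^{-\gamma}$ and obtain with $T=(z^2+\tau\rho^2)/r^2$
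\begin{equation}
\frac{\mathcal D\varphi}{\varphi}=1-\gamma T-\frac{1-r^2}{2r^2}\big[2-(3+2\tau)\gamma+\gamma^2T\big].
\end{equation}
If $\tau\leq1$, then $T\leq1$. Taking for $\gamma$ the smaller root of $\gamma^2-(3+2\tau)\gamma+2=0$ makes the bracket nonpositive, so $\mathcal D\varphi\geq(1-\gamma)\varphi$. As $\gamma<1$, no boundary term arises at the origin. For $\tau>1$ we use that $K_1$ increases with $\tau$. Altogether we have $K_1\geq sQ_1$ with
\begin{equation}
s=\frac{\sqrt{(3+2\tau_*)^2-8}-1-2\tau_*}{2},\quad\tau_*=\min\{1,\lambda^{-2}\}.
\label{eq:s}
\end{equation}
Because of $Q_1\leq Q_0$ and $s<1$, it follows that $(h+1)K\geq(h+1)(hQ_0+sQ_1)\geq(h+s)Q$. Thus we obtain for all $h\geq0$ and all $\lambda$
\begin{equation}
\frac{h+s}{h+1}\;\leq\;\Omega_D^2\;\leq\;\frac{7h+3}{7h+5}.
\label{eq:bracket}
\end{equation}
For $\lambda\leq1$ we have $s=(\sqrt{17}-3)/2$, and the two bounds on $\Omega_D$ differ by less than $5\,\%$ for every $h$.

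We can also read off two monotonicity properties. First, $\Omega_D$ does not increase with $\lambda$ at fixed $h$, since $K$ increases with $\tau$. Second, the minimizer at a given $h>0$ satisfies $K_0/Q_0\geq1>K/Q$, so lowering $h$ lowers its ratio $K/Q$. Hence $\Omega_D$ increases strictly with $h$. The normalization of the TF density gives
\begin{equation}
\Big(\frac{2\mu}{\hbar\omega_\rho}\Big)^{7/2}(7h+3)=210\,\lambda\varepsilon\,\frac{N|a_{\rm BG}|}{l}.
\label{eq:mu}
\end{equation}
At fixed $N$ we therefore have $\mathcal H\propto h(7h+3)^{-2/7}$, and the dipole frequency falls monotonically as the resonance is approached.

\subsection{On Top of Feshbach Resonance}\label{sec:top}

For $h=0$ and $\lambda=1$ the whole spectrum can be found by a polynomial construction, as in Refs.~\cite{Stringari,Combescot}. The new feature is an irrational exponent at the center. We have
\begin{align}
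2\mathcal D\,r^\nu Y_{\ell m}={}&[\nu(\nu+5)-\ell(\ell+1)]\,r^\nu Y_{\ell m}\nonumber\\
&-[\nu(\nu+3)-\ell(\ell+1)]\,r^{\nu-2}Y_{\ell m}.
\end{align}
The second line vanishes for $\nu=s_\ell$ with
\begin{equation}
s_\ell=\frac{\sqrt{9+4\ell(\ell+1)}-3}{2}.
\end{equation}
Therefore $\mathcal D$ is triangular on the functions $r^{s_\ell+2j}Y_{\ell m}$ with $j=0,1,2,\dots$ These have finite $K$ and span a dense subspace with respect to $Q$. The diagonal elements thus give the complete spectrum
\begin{equation}
\Omega_{j\ell}^2=s_\ell+j\,(2j+2s_\ell+5).
\label{eq:spectrum}
\end{equation}
In particular, the dipole, quadrupole, and breathing frequencies are
\begin{equation}
\Omega_D^2=\frac{\sqrt{17}-3}{2},\quad\Omega_Q^2=\frac{\sqrt{33}-3}{2},\quad\Omega_B^2=7 .
\label{eq:three}
\end{equation}
The lower bound in Eq.~(\ref{eq:bracket}) is attained here. The dipole mode $f=r^{s_1}Y_{10}$ is not a rigid translation. As a check we insert $\delta n\propto r^2f$ and $g'n=1-r^{-2}$ into Eq.~(\ref{eq:exact}) and obtain $(s_1+2)/(s_1+4)$, which indeed equals $s_1$.

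For other anisotropies the trial function $f=z-z^3/4$ yields
\begin{equation}
\Omega_D^2\leq\frac{1/35-1/126+1/880}{1/21-1/90+1/1232}<0.5834 .
\end{equation}
Together with Eq.~(\ref{eq:bracket}) this determines the frequency in every cigar-shaped or spherical trap to within one percent:
\begin{equation}
0.749<\Omega_D<0.764\qquad(\lambda\leq1).
\label{eq:cigar}
\end{equation}

This mode also dominates the center-of-mass motion. A weak static force along $z$ produces $f\propto z$. After it is switched off, the center of mass moves as $\sum_kc_k\cos\omega_kt$, where the $c_k\geq0$ are the normalized weights of $z$ in the eigenmodes. They obey $\sum_kc_k\Omega_k^2=K_1[z]/Q_1[z]=3/5$. For $\lambda\leq1$ the min-max principle and Eq.~(\ref{eq:spectrum}) give $\Omega_k^2\geq s_3$ for all higher odd axisymmetric modes. Hence their total weight is at most $(3/5-s_1)/(s_3-s_1)<0.023$.

\subsection{Pancake Limit}\label{sec:pancake}

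For $h=0$ and $\lambda\to\infty$ the behavior is different, because the flow through the plane $z=0$ is blocked near the axis, where the density vanishes. Let $e_0$ denote the lowest eigenvalue of $-\nabla_{\!\perp}^2+\rho$ in the plane. By scaling, the lowest eigenvalue of $-A\nabla_{\!\perp}^2+C\rho$ is $e_0A^{1/3}C^{2/3}$. We work in the half ball and introduce $a=\sqrt{1-\rho^2}$, $\theta=\arctan(z/\rho)$, and the column integrals
\begin{equation}
k=\int_0^a(1-r^2)r^2(\partial_zf)^2dz,\quad v=\int_0^ar^2f^2dz .
\end{equation}

For an upper bound we take $f=(2\theta/\pi)G$, where $G(\rho)$ is a fixed smooth profile of compact support, scaled to the width $\tau^{1/3}$. From $\partial_z\theta=\rho/r^2$ we get $k\leq(2/\pi)\rho\,G^2$. On the support of $G$ we have $\theta\to\pi/2$ for each $z>0$, and terms containing $r|\nabla_{\!\perp}\theta|\leq1$ are of higher order. With $\int_0^1z^2(1-z^2)dz=2/15$ and $\int_0^1z^2dz=1/3$ this leads to
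\begin{equation}
\frac KQ\leq[1+o(1)]\,\frac{\int\big[\frac{2\tau}{15}|\nabla G|^2+\frac2\pi\rho\,G^2\big]d^2\rho}{\frac23\int G^2\,d^2\rho}.
\label{eq:upper}
\end{equation}

Now we show that no function does better. Applying Barta's method to a single column with $\varphi=\theta$ gives
\begin{equation}
k\geq v\,\min_z\frac{2\sin\theta\cos\theta}{\theta}\geq\frac4\pi\,\rho\,v ,
\label{eq:col}
\end{equation}
where we used $\cos\theta=\rho/r\geq\rho$. We fix a small $\eta>0$ and denote by $C_\eta$ constants which only depend on $\eta$. For $\rho<\eta$ let $G(\rho)$ be the average of $f$ over $I=[\eta,1-\eta]$ with the weight $z^2(1-z^2)$, whose integral over $I$ we call $c_\eta$. Since $1-r^2\geq(1-\eta)(1-z^2)$ on $I$, the Cauchy-Schwarz inequality gives
\begin{align}
\int_I(1-r^2)r^2|\nabla_{\!\perp}f|^2dz&\geq(1-\eta)\,c_\eta|\nabla G|^2,\label{eq:p1}\\
G^2\leq k\int_0^{1-\eta}\!\!\frac{dz}{(1-r^2)r^2}&\leq k\Big(\frac{\pi}{2\rho}+C_\eta\Big).\label{eq:p2}
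\end{align}
In the same way we get $r^2[f(z)-f(z')]^2\leq C_\eta k\,[1+|\ln(a-z)|]$ for $z'\in I$ and $0<z<a$. Averaging over $z'$ and integrating over $z$ yields $\int_0^ar^2(f-G)^2dz\leq C_\eta k$, and therefore
\begin{equation}
v\leq(1+\eta)(\tfrac13+\eta^2)\,G^2+C_\eta k .
\label{eq:p3}
\end{equation}

We choose $\delta\leq\eta$ so small that Eq.~(\ref{eq:p2}) implies $k\geq(1-\eta)(2/\pi)\rho\,G^2$ for $\rho<\delta$. Using Eq.~(\ref{eq:col}) for $\rho>\delta$ and Eqs.~(\ref{eq:p1})--(\ref{eq:p3}) for $\rho<\delta$, we obtain
\begin{align}
K&\geq(1-\eta)\int_{\rho<\delta}\Big[\tau c_\eta|\nabla G|^2+\frac2\pi\rho\,G^2\Big]d^2\rho,\label{eq:p4}\\
Q&\leq2(1+\eta)(\tfrac13+\eta^2)\int_{\rho<\delta}G^2\,d^2\rho+C_\eta K .
\end{align}
After rescaling $\rho$ by $\tau^{1/3}$, the radius of the disk diverges as $\tau\to0$. As the linear potential is confining, the lowest Neumann eigenvalue in Eq.~(\ref{eq:p4}) approaches that of the whole plane. The term $C_\eta K$ only adds a constant to $Q/K$, which is of the order $\tau^{-1/3}$. Letting first $\tau\to0$ and then $\eta\to0$, we recover the minimum of Eq.~(\ref{eq:upper}). This proves
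\begin{equation}
\Omega_D^2=e_0\Big(\frac{9}{5\pi^2}\Big)^{1/3}\lambda^{-2/3}\,[1+o(1)],\quad\lambda\to\infty .
\label{eq:pancake}
\end{equation}
The mean value $\sum_kc_k\Omega_k^2=3/5$ does not depend on $\lambda$. Hence the soft mode no longer exhausts the dipole response.

\subsection{Far Away from Feshbach Resonance}\label{sec:far}

Finally we restore $\beta$ and consider $\chi\ll1$. Then Eq.~(\ref{eq:w}) gives $w\propto1+\chi r^2+O(\chi^2)$. At $\chi=0$ the Kohn mode $f=z$ is a nondegenerate eigenfunction in the odd sector. First-order perturbation theory with the integrals of Section~\ref{sec:TF} thus yields, for fixed $\lambda$,
\begin{equation}
\Omega_D^2=1+\chi\,\frac{K_1-Q_1}{Q_0}+O(\chi^2)=1-\frac27\chi+O(\chi^2).
\label{eq:far}
\end{equation}

\section{Results}\label{sec:results}

Table~\ref{tab} compares our TF frequencies on top of the resonance with those following from the formulas of Ref.~\cite{AP}. The breathing frequencies agree, as the Gaussian family contains the scaling motion. The Gaussian quadrupole frequency is $16\,\%$ too high. The Gaussian dipole frequency is about $40\,\%$ too low for all $\lambda\leq1$, and it also violates our lower bound at $\lambda=2$. Furthermore, the Gaussian misses the softening (\ref{eq:pancake}) altogether.

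\begin{table}[t]
\caption{TF frequencies in units of $\omega_z$ for $\mathcal H=0$ and $\beta\to0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
mode & trap & Ref.~\cite{AP} & present work\\
\hline
dipole & $\lambda<1$ & $0.447$ & $0.749$ to $0.764$\\
dipole & $\lambda=1$ & $0.447$ & $0.7494$\\
dipole & $\lambda=2$ & $0.447$ & $0.529$ to $0.764$\\
dipole & $\lambda\to\infty$ & $0.447$ & $\propto\lambda^{-1/3}$\\
quadrupole & $\lambda=1$ & $1.356$ & $1.171$\\
breathing & $\lambda=1$ & $\sqrt7$ & $\sqrt7$
\end{tabular}
\end{ruledtabular}
\end{table}

Far away from the resonance the Gaussian is much better. When it is expressed through the TF chemical potential, the result of Ref.~\cite{AP} has the form of Eq.~(\ref{eq:far}) with the coefficient $(\sqrt{2/\pi}/15)^{2/5}\approx0.309$. This exceeds $2/7$ by $8\,\%$.

As an example we take the $^{85}$Rb parameters of Ref.~\cite{AP}, namely $N=4\times10^4$, $\omega_\rho=2\pi\times156$~Hz, and $\Delta=10.7$~G, which correspond to $\mathcal P=-857$ and $\varepsilon=9.6\times10^4$. On top of the resonance Eq.~(\ref{eq:mu}) gives $\mu\approx328\,\lambda^{2/7}\hbar\omega_\rho$. For $\omega_z=2\pi\times16$~Hz we have $\beta\approx0.002$. Including the corresponding error, Eq.~(\ref{eq:cigar}) places $\omega_D/2\pi$ between $11.9$ and $12.3$~Hz, compared to the Gaussian value of $7.2$~Hz. For a spherical trap we have $\bar\beta\approx0.003$, so Eq.~(\ref{eq:38}) gives $\Omega_D^2>0.37$ without neglecting the kinetic energy.

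Two limitations have to be kept in mind. First, Eqs.~(\ref{eq:exact}), (\ref{eq:allN}), and (\ref{eq:38}) are proved for the full GP equation, whereas Sections~\ref{sec:TF}--\ref{sec:far} concern Eq.~(\ref{eq:hydro}). We adopt the latter as the standard large-$N$ description and do not prove the convergence of the Bogoliubov spectrum to it. In particular, the TF limit precedes the limit $\lambda\to\infty$ in Eq.~(\ref{eq:pancake}).

Second, the GP model itself requires $na_s^3\ll1$. For the above parameters this fails badly on top of the resonance, where $na_s^3$ exceeds $10^3$ in the bulk of the cloud. The numbers given there settle what the model of Refs.~\cite{Ramos,AP} predicts, but they should not be read as a description of a unitary Bose gas.

\section{Conclusions}\label{sec:concl}

We have treated the breakdown of the Kohn theorem near a Feshbach resonance without a variational ansatz. Since the dipole mode has no node besides the plane $z=0$, its frequency shift is the positively weighted average (\ref{eq:exact}). This proves the decrease of the frequency for any atom number and anisotropy. In a spherical trap the decrease is limited by Eq.~(\ref{eq:38}) uniformly in the detuning, which rules out the Gaussian result.

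In the TF approximation we have enclosed the entire crossover by Eq.~(\ref{eq:bracket}) and obtained the complete spherical spectrum (\ref{eq:spectrum}) on top of the resonance. There the dipole frequency is close to $3\omega_z/4$ in all elongated traps, whereas the ratio $\omega_D/\omega_z$ vanishes in flat ones. It remains open to find the optimal constant in Eq.~(\ref{eq:38}) and to extend this bound to anisotropic traps at finite atom number.

\end{document}
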